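\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{openproblem}{Open problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}
\title[Volume growth and rigidity]{Volume growth and rigidity of cylinders without conjugate points in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete Riemannian manifold without conjugate points is flat if its fundamental group is abelian and undistorted and its volume grows with order less than two. This holds in every dimension, and the order two is optimal.
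\end{abstract}
\maketitle

\section{Introduction}

\noindent E.~Hopf \cite{HOPF} showed that a Riemannian $2$-torus without conjugate points is flat. This theorem has been extended in two directions. D.~Burago and S.~Ivanov \cite{BI} proved it for tori of every dimension. V.~Bangert and P.~Emmerich \cite{BE13} proved it for complete cylinders $S^1\times\R$ whose ends have subquadratic area growth. The two proofs have little in common. The first uses compactness to average over the geodesic flow. The second rests on the Gauss--Bonnet theorem.

Here we prove a rigidity theorem for noncompact manifolds of arbitrary dimension. Let $V(r)$ denote the volume of the ball of radius $r$ about a fixed point of $M$.

\begin{definition}
Let $M$ be a complete, connected Riemannian manifold with universal cover $X$. Its fundamental group $\Gamma$ is \emph{undistorted} if it is finitely generated and there are $x\in X$ and $c>0$ with $d(x,\gamma x)\ge c|\gamma|$ for all $\gamma\in\Gamma$. Here $|\gamma|$ is the word length.
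\end{definition}

\begin{theorem}\label{thm:main}
Let $M$ be a complete, connected Riemannian manifold without conjugate points whose fundamental group is virtually abelian and undistorted. If
\[
  \liminf_{r\to\infty}\frac{\log V(r)}{\log r}<2,
\]
then $M$ is flat.
\end{theorem}

No curvature bound is assumed, and the metric need not approach any model at infinity. The fundamental group of a closed manifold is always undistorted, so Theorem~\ref{thm:main} contains the theorem of Burago and Ivanov. The main new case is the following.

\begin{theorem}\label{thm:cyl}
Let $g$ be a complete metric without conjugate points on $T^{n-1}\times\R$. Suppose that, for some $c>0$, every closed curve in a class $\gamma\in\Z^{n-1}$ has length at least $c|\gamma|$. If $V(r)=O(r^\alpha)$ for some $\alpha<2$, then $g$ is flat.
\end{theorem}

For example, a metric without conjugate points on $T^{n-1}\times\R$ is flat as soon as it is bi-Lipschitz equivalent to a flat product metric. The exponent $2$ is optimal for every $n$. The product of a flat $(n-2)$-torus with the cylinder $dt^2+(1+t^2)\,d\theta^2$ has nonpositive curvature, undistorted fundamental group and quadratic volume growth, and it is not flat.

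In terms of the universal cover the result is a gap theorem.

\begin{theorem}\label{thm:gap}
Let $X$ be a complete, simply connected $n$-manifold without conjugate points on which $\Z^{n-1}$ acts isometrically with quasi-isometrically embedded orbits. Then $X$ is Euclidean space, or
\[
  \liminf_{r\to\infty}\frac{\log \vol B(x,r)}{\log r}\ge n+1 .
\]
\end{theorem}

This follows from Theorem~\ref{thm:main} for $M=X/\Z^{n-1}$, since $\vol B(x,2r)\ge c\,r^{n-1}V(r)$.

For surfaces, results of this type begin with K.~Burns and G.~Knieper \cite{BK}, followed by \cite{KOEHLER}, \cite{BE11} and \cite{BE13}. For $n\ge3$, the earlier rigidity theorems for noncompact manifolds known to us are of three kinds. They concern compactly supported perturbations of flat metrics \cite{CK}, asymptotically Euclidean metrics on $\R^n$ \cite{GMT}, or metrics with integrability conditions on the Ricci curvature \cite{GUIMARAES}. The question on the parallel axiom recalled in \cite{BE13} has recently been answered by J.~Chen and J.~Ge \cite{CG}.

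For $n=2$ the cylinder theorem of \cite{BE13} is stronger than Theorem~\ref{thm:cyl}. It allows cusps, and it allows every growth $o(r^2)$. Our method does not reach these cases.

\begin{openproblem}
Let $n\ge 3$. Is every complete metric without conjugate points on $T^{n-1}\times\R$ with $V(r)=o(r^2)$ flat?
\end{openproblem}

The proof uses twice the idea of Burago and Ivanov to combine John's ellipsoid with the isotropy of the Liouville measure. The first use shows that, at a suitable large scale, the geodesic flow is that of a metric $ds^2+g_s$ with measurable coefficients, invariant under $\R^{n-1}$. We then show that geodesics which turn around in such a limit force almost quadratic volume growth. So the limit is flat. This alone does not detect curvature in a compact region, but it yields almost flat collars far out in both ends. The second use is between two such collars, where the boundary terms tend to zero.

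\vspace{0.4em}
\textbf{Plan of the paper.} Section~2 adapts the argument of \cite{BI} to domains with boundary. In Section~3 we show that $M$ looks like a line at large scales. Section~4 contains a duality lemma, by which long geodesics are almost calibrated. The large scale limit of the geodesic flow is described in Section~5, and the estimate that produces the exponent $2$ is proved in Section~6. The flat collars are constructed in Section~7. Section~8 completes the proof of Theorem~\ref{thm:main}.

\section{The method of Burago and Ivanov}

\noindent Let $M$ be a complete smooth Riemannian manifold of dimension $n=m+1\ge2$ without conjugate points. Let $X$ be its universal cover, and suppose that the deck group is $\Gamma=\Z^m$. Geodesics have unit speed, and all geodesics of $X$ are minimizing.

A function $u$ on a $\Gamma$-invariant subset of $X$ has \emph{class} $p\in\R^m$ if $u(\gamma x)=u(x)+p\cdot\gamma$. Then $du$ descends to $M$. A $1$-Lipschitz function \emph{calibrates} a geodesic if it increases at unit rate along it. We normalize the Liouville measure so that the fibers of $T^1M$ have mass one. Thus
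\begin{equation}\label{eqn:iso}
  \int_{T^1_xM} du(v)^2\,dv=\frac{|du|^2}{n}.
\end{equation}

We use John's theorem \cite{JOHN} in the following form. It is obtained from the smallest ellipsoid containing $K\cup(-K)$.

\begin{lemma}\label{lem:john}
Let $K$ be a compact set that spans a vector space of dimension $d\le n$. There are $k_1,\dots,k_N\in K$ and $\lambda_i\ge0$, with $N=N(n)$ and $\sum\lambda_i=d$, such that $\max_K y^2\le\sum\lambda_i\,y(k_i)^2$ for every linear function $y$.
\end{lemma}

\begin{proposition}\label{prp:BI}
Let $\Sol$ be a set of $1$-Lipschitz functions on $X$, each having a class, which is compact modulo constants. Suppose that almost every geodesic is calibrated by a member of $\Sol$. Suppose that $M$ is exhausted by compact domains $\Omega_j$ with smooth boundaries $\Sigma_j^-\sqcup\Sigma_j^+$ of bounded area. Finally, suppose there are numbers $\eps_j\to0$, points $z_j^\pm\in X$ and maps $\theta_j^\pm\colon\tilde\Sigma_j^\pm\to\R^m$ on the preimages in $X$ such that
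\begin{equation}\label{eqn:affine}
  |u(x)-u(z_j^\pm)-p\cdot\theta_j^\pm(x)|\le\eps_j
\end{equation}
for all $x\in\tilde\Sigma_j^\pm$ and all $u\in\Sol$, where $p$ is the class of $u$. Then $M$ is flat.
\end{proposition}

\begin{proof}
Fix $j$, and put $k(u)=(p,\,u(z_j^+)-u(z_j^-))\in\R^n$. Lemma~\ref{lem:john} for $K=k(\Sol)$ gives functions $u_i\in\Sol$ and weights $\lambda_i$. Let $F=(\sqrt{\lambda_i}\,u_i)\colon X\to\R^N$. By \eqref{eqn:iso},
\begin{equation}\label{eqn:energy}
  \int_{T^1\Omega_j}|dF(v)|^2\le\vol\Omega_j .
\end{equation}

Let $x,y\in\partial\tilde\Omega_j$. By \eqref{eqn:affine}, $u(y)-u(x)$ differs by at most $2\eps_j$ from a linear function of $k(u)$. If the segment from $x$ to $y$ is calibrated by a member of $\Sol$, it follows that
\begin{equation}\label{eqn:noncontr}
  d(x,y)\le|F(y)-F(x)|+C_n\eps_j .
\end{equation}
For calibrated segments with arbitrary endpoints in $\tilde\Omega_j$, the same holds with a constant depending on $j$ in place of $C_n\eps_j$.

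By Poincar\'e recurrence, almost every $v\in T^1\Omega_j$ lies on a maximal segment in $\Omega_j$ of finite length, or on an orbit that stays in $\Omega_j$ forever. In the first case let $e(v)\in\R^N$ be a unit vector in the direction of the increment of $F$ along the segment. In the second case let $e(v)$ be the direction of the time average of $dF$. This average has length at least one. Santal\'o's formula, \eqref{eqn:noncontr} and the ergodic theorem give
\[
  \int_{T^1\Omega_j}\langle dF(v),e(v)\rangle\ge\vol\Omega_j-C_n\eps_j\area(\partial\Omega_j).
\]
With \eqref{eqn:energy} we obtain $\int_{T^1\Omega_j}|dF(v)-e(v)|^2\le C\eps_j$.

Now let $j\to\infty$. After adding constants, a subsequence of the maps $F$ converges locally uniformly. Since $e$ is constant along orbit segments in $\Omega_j$, the limit sends almost every geodesic, and hence every geodesic, to a straight line of unit speed. So it is an isometry of $X$ onto an affine subspace.
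\end{proof}

\section{The cylinder: Small separating tori}

\noindent From now on $M$ is as in Theorem~\ref{thm:main}, and $n=\dim M\ge2$. Passing to a finite cover, we assume that $M$ is oriented and $\Gamma=\Z^m$. If $M$ is compact we replace it by $M\times\R$. The stable norm $\|\gamma\|=\lim_k d(x,(k\gamma)x)/k$ is independent of $x$. Hence
\begin{equation}\label{eqn:undist}
  d(x,\gamma x)\ge\|\gamma\|\ge c|\gamma|\qquad\text{for all }x\in X,\ \gamma\in\Gamma.
\end{equation}
We use Croke's inequality \cite[Proposition~14]{CROKE}. As $X$ has infinite injectivity radius, it says that
\begin{equation}\label{eqn:croke}
  \vol B(x,\rho)\ge c_n\rho^n\qquad\text{for all }x\in X,\ \rho>0 .
\end{equation}
Let $S(x,\rho)=\{\gamma\colon d(x,\gamma x)\le\rho\}$, and let $K(x,\rho)\subseteq\R^m$ be its convex hull. Let $V(x,\rho)$ be the volume of the $\rho$-ball in $M$ about the image of $x$. For $\rho\ge1$, \eqref{eqn:croke} and \eqref{eqn:undist} give
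\begin{equation}\label{eqn:count}
  \frac{c\rho^n}{V(x,\rho)}\le\#S(x,\rho)\le C\rho^m .
\end{equation}
So the growth assumption forces $m\ge n-1$. Since $M$ is noncompact and homotopy equivalent to $T^m$, we have $m=n-1$.

\begin{lemma}\label{lem:tori}
The manifold $M$ has two ends. Let $c\colon\R\to M$ be a minimizing line joining them, and let $\tilde c$ be a lift. There are $\eps_0,C_0>0$ with the following properties, for all $x\in X$ and $\rho\ge1$.
\begin{enumerate}
\item[(a)] If $V(x,\rho)\le\eps_0\rho^2$, then $K(x,\rho)\supseteq[-1,1]^m$.
\item[(b)] If $\gamma_1,\dots,\gamma_m\in S(x,\rho)$ are linearly independent and generate the subgroup $\Gamma'$, then
\[
  d(x,\Gamma\tilde c)\le C_0\rho\qquad\text{and}\qquad\Gamma=\Gamma'+S(x,C_0\rho).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the set $S(x,\rho)$ lies in a ball of radius $C\rho$ and has at least $c\rho^{m-1}/\eps_0$ points. For small $\eps_0$ it therefore spans $\R^m$. A lattice polytope of full dimension contains at most $m!\vol+m$ lattice points. So $K(x,\rho)$ has volume at least $c\rho^{m-1}/\eps_0$, and hence width at least $c/\eps_0$ in every direction. It is symmetric, and (a) follows.

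In the situation of (b) we construct a $\Gamma'$-equivariant map $P\colon\R^m\to X$. Start with $P_0=x$. For $0\le t\le1$ let $P_k(\cdot,t)$ be the geodesic homotopy from $P_{k-1}$ to $\gamma_kP_{k-1}$, and extend it $\gamma_k$-equivariantly. Then $P=P_m$ maps the unit cube into $B(x,C\rho)$. It projects to a singular torus in $M$ whose class in $H_m(M)\cong\Z$ is not zero.

By (a) and the growth assumption there are such tori outside every compact set. So every loop has intersection number zero with $H_m(M)$. By Poincar\'e duality, $H^1_c(M;\R)$ is one-dimensional and maps to zero in $H^1(M;\R)$. This means that $M$ has exactly two ends, and that every $m$-cycle of nonzero class separates them. In particular the torus meets $c$. This is the first assertion of (b).

Let $P'$ be the image of $P$ in $M'=X/\Gamma'$. Since $H^1_c(M';\R)$ is also one-dimensional, $M'$ has two ends. They are separated by $P'$ and are fixed by the finite group $\Gamma/\Gamma'$. Let $U$ be the component of $M'\smallsetminus P'$ that contains one chosen end. Suppose that $\gamma P'\cap P'=\emptyset$. Since $P'$ is connected, either $\gamma P'\subseteq U$, and then $\gamma U\subsetneq U$, or $\gamma P'\cap U=\emptyset$, and then $U\subsetneq\gamma U$. Both are impossible for a map of finite order. So $\gamma P'$ meets $P'$ for every $\gamma$, which is the second assertion.
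\end{proof}

Let $o=c(0)$ be the base point, and define the \emph{height} $h(x)=\lim_{t\to\infty}(t-d(x,c(t)))$ on $M$. We also regard it as a function on $X$. It is $1$-Lipschitz, $h(c(t))=t$, and $d(x,c(h(x)))\le2d(x,c)$.

Next we choose scales. There are $1<\beta<\alpha<2$ and $r_j\to\infty$ with $V(r_j)\le r_j^\beta$. Put $\kappa_j=r_j^{(\beta-\alpha)/2}$, and let $R_j$ be the largest $r\le r_j$ with $V(r)\ge\kappa_jr^\alpha$. Then $R_j\to\infty$ and $r_j/R_j\to\infty$. So for every $T\ge1$ and all large $j$,
\begin{equation}\label{eqn:scales}
  V(R_j)\le R_j^\alpha,\qquad V(TR_j)\le T^\alpha V(R_j).
\end{equation}
We write $R=R_j$ and mostly suppress the index. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $j\to\infty$, and we pass to subsequences freely. Fix $\delta>0$ with $2-8\delta>\alpha$, and put
\[
  \rho_k=R^{1-(4-k)\delta}\qquad(k=0,1,2,3).
\]

\begin{lemma}\label{lem:convex}
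Fix $T$. Uniformly for $x\in X$ lying over $B(o,TR)$, and for large $j$:
\begin{enumerate}
\item[(a)] $d(x,\Gamma\tilde c(h(x)))\le2C_0\rho_0$ and $K(x,\rho_0)\supseteq[-1,1]^m$;
\item[(b)] $d(x,\gamma x)=o(R)$ for all $\gamma\in\Gamma\cap K(x,\rho_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:tori} and \eqref{eqn:scales}.

For (b), we may assume $C_0\ge2$. For $\rho_3\le\rho\le R$ the volume of $K(x,\rho)$ lies between $1$ and $CR^m$. So there is $\rho\in[\rho_3,R^{1-\delta/2}]$ with $\vol K(x,C_0\rho)\le C\vol K(x,\rho)$, where $C$ is independent of $j$ and $x$. These are nested symmetric convex bodies, hence $K(x,C_0\rho)\subseteq C'K(x,\rho)$.

Choose $\gamma_1,\dots,\gamma_m\in S(x,\rho)$ with maximal determinant. In this basis the points of $K(x,\rho)$ have coordinates in $[-1,1]$. By Lemma~\ref{lem:tori}(b) we can write $\gamma=\gamma'+\gamma''$ with $\gamma'\in\Gamma'$ and $\gamma''\in S(x,C_0\rho)$. Then $\gamma'$ has integer coordinates bounded by $1+C'$. So $d(x,\gamma x)=O(\rho)$.
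\end{proof}

\section{The cylinder: Calibration of long geodesics}

\noindent For a bounded open interval $J$ let $M_J$ be the component of $\{h\in RJ\}$ that contains $c(RJ)$, and let $X_J$ be its preimage in $X$. Let $\bar J\subseteq(-T,T)$. By Lemma~\ref{lem:convex}(a), for large $j$ the set $M_J$ lies in $B(o,TR)$, and it contains all points of that ball for which $h/R$ lies in a given compact subset of $J$. A function on $X_J$ is \emph{admissible} if it is locally $1$-Lipschitz and has a class.

The next lemma plays the role that the stable norm and Burago's theorem \cite{BURAGO} play for periodic metrics.

\begin{lemma}\label{lem:duality}
Fix $J$ and $k$. Let $x_0,\dots,x_k\in X_J$ be points depending on $j$, with $d(x_0,x_k)=O(R)$. Suppose that the numbers $h(x_i)/R$ converge to points of $J$ whose convex hull has length $|J|-\eta$. Then there are admissible functions $u_1,\dots,u_k$ on $X_J$, all of the same class, such that
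\[
  d(x_0,x_k)\le\sum_{i=1}^k\big(u_i(x_i)-u_i(x_{i-1})\big)+2\eta R+o(R).
\]
\end{lemma}

\begin{proof}
Call the heights $a\rho_1\in RJ$, $a\in\Z$, \emph{levels}, and put $z_a=\tilde c(a\rho_1)$. Moving the points by $o(R)$, we may assume $x_i=\gamma_iz_{a_i}$. A \emph{step} from $a$ to $a\pm1$ is a pair $(\gamma,\ell)$ with $\ell=d(z_a,\gamma z_{a\pm1})\le3\rho_2$. A \emph{loop} at $a$ is a pair $(\gamma,\ell)$ with $\ell=d(z_a,\gamma z_a)\le6\rho_2$.

Consider the itinerary that runs monotonically from $a_0$ to $a_1$, then to $a_2$, and so on. Define $\mathcal C\subseteq\R^m\times\R$ as a Minkowski sum. For each move of the itinerary take the convex hull of the corresponding steps. Then add the convex cone generated by $(0,1)$ and by the loops at all levels. This is a polyhedron which projects onto $\R^m$. Let $\gamma_*=\gamma_k-\gamma_0$, and let $L$ be minimal with $(\gamma_*,L)\in\mathcal C$.

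We first show that
\begin{equation}\label{eqn:round}
  d(x_0,x_k)\le L+2\eta R+o(R).
\end{equation}
The number $L$ is the value of a linear program with one constraint for each move and $m$ further constraints. A basic optimal solution uses a single step for all but at most $m$ moves, and it uses at most $m$ loops. For each exceptional move keep only the shortest step used, and round the coefficients of the loops down to integers. This does not increase the length. It changes $\gamma_*$ by a lattice vector which is a sum of at most $2m$ vectors, each in some $K(z_a,6\rho_2)$. Round these vectors to lattice vectors without changing their sum. By Lemma~\ref{lem:convex}(a) they then lie in $K(z_a,\rho_3)$, so by Lemma~\ref{lem:convex}(b) each displaces its point $z_a$ by $o(R)$.

Now concatenate the steps, and insert the loops and these corrections at their levels. Levels outside the itinerary are reached by excursions along $c$, of total length at most $2\eta R+o(R)$. Since $\Gamma$ is abelian, the resulting path from $x_0$ ends at $x_k$. This proves \eqref{eqn:round}.

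Conversely, consider a path in $X_J$ from $\Gamma z_a$ to $\Gamma z_b$. Mark each time at which it reaches a level different from the last one reached. Mark also each time at which it has travelled a distance $\rho_2$ since the previous mark. Move each marked point to the orbit $\Gamma z_{a'}$, where $a'$ is the last level reached. This costs $O(\rho_0)$ per length $\rho_1$ for marks of the first kind, and $O(\rho_1)$ per length $\rho_2$ for the others. So the length grows by at most a factor $1+\eps$, with $\eps=o(1)$ independent of the path. The new path consists of steps and loops, and two opposite steps add up to a loop of no greater length.

Thus, if $\sigma_i$ is a path in $X_J$ from $x_{i-1}$ to $\delta_ix_i$, with $\delta_i\in\Gamma$, then
\[
  \Big(\gamma_*+\sum\delta_i,\ (1+\eps)\sum\operatorname{length}\sigma_i\Big)\in\mathcal C .
\]
A supporting hyperplane at $(\gamma_*,L)$ gives $p\in\R^m$ such that
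\[
  \sum(\operatorname{length}\sigma_i-p\cdot\delta_i)\ge L/(1+\eps)
\]
for all such paths. Let $u_i(x)$ be the infimum of $\operatorname{length}\sigma-p\cdot\gamma$ over all $\gamma\in\Gamma$ and all paths $\sigma$ in $X_J$ from $x_{i-1}$ to $\gamma x$. By the last inequality $u_i$ is finite. It is admissible of class $p$, and $u_i(x_{i-1})\le0$. Moreover $\sum u_i(x_i)\ge L/(1+\eps)$. The lemma follows from \eqref{eqn:round}.
\end{proof}

\section{The geodesic flow at large scale}

\noindent In this section and the next, $I$ and $J$ are bounded open intervals with rational endpoints. The classes of the admissible functions on $X_J$ form a compact symmetric convex set $E_J\subseteq\R^m$. By \eqref{eqn:undist} it contains a ball that is independent of $j$. Choose a linear map $A_J$, depending on $j$, such that $A_J^{-1}E_J$ lies between the balls of radius $1$ and $\sqrt m$. Let $\theta(x)\in\Gamma$ be such that $\theta(x)\tilde c(h(x))$ is nearest to $x$, and put $\zeta_J=A_J^T\theta/R$. By Lemma~\ref{lem:convex}(a), an admissible function $u$ of class $A_Ja$ satisfies
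\begin{equation}\label{eqn:chart}
  u/R=a\cdot\zeta_J+w(h/R)+o(1),\qquad w(s)=u(\tilde c(Rs))/R,
\end{equation}
uniformly for $h/R$ in compact subsets of $J$. The function $w$ is $1$-Lipschitz.

We may assume that for every $J$ the sets of these pairs $(a,w)$ converge to a compact set $\KK_J$, where $w$ is taken modulo constants. For $I\subseteq J$ we have $E_J\subseteq E_I$. So we may assume that $A_I^{-1}A_J$ converges to a linear map $\iota_{IJ}$. This map need not be invertible.

A geodesic $\sigma$ of $X$ gives functions $s(t)=h(\sigma(Rt))/R$ and $\zeta_J(\sigma(Rt))$. By \eqref{eqn:chart}, the latter is uniformly Lipschitz up to $o(1)$ while $s$ stays in a compact subset of $J$. A \emph{limit line} is a limit of such data. It consists of a $1$-Lipschitz function $s\colon\R\to\R$ and, for each $J$, a Lipschitz function $\zeta_J$ defined up to a constant on each component of $s^{-1}(J)$. We have $\dot\zeta_J=\iota_{IJ}^T\dot\zeta_I$ where $s\in I\subseteq J$.

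Divide the Liouville measure by $V(R)$. By \eqref{eqn:scales} and a diagonal argument we obtain in the limit a measure $\mm$ on the space of limit lines, invariant under shifts of $t$. The distribution $\mu$ of $s(0)$ is not zero, and
\begin{equation}\label{eqn:mu}
  \mu((-T,T))\le T^\alpha\qquad(T\ge1).
\end{equation}
Let $\mm_s$ be the conditional probability given $s(0)=s$. We regard the velocities $\dot s$ and $\dot\zeta_J$ at time $0$ as random variables for $\mm_s$. For $s\in J$ put
\[
  G^J_s=n\int\dot\zeta_J\dot\zeta_J^T\,d\mm_s,\qquad H^J_s(a)=a\cdot G_s^Ja .
\]
We call $J$ \emph{regular at} $s$ if $G^J_s$ is positive definite. In that case $p=(G_s^J)^{-1}\dot\zeta_J$ is the \emph{momentum} with respect to $J$.

For $(a,w)\in\KK_J$, the derivative of $a\cdot\zeta_J+w(s)$ along a limit line is almost everywhere
\[
  \varphi_{a,w}=a\cdot\dot\zeta_J+w'(s)\dot s\le1,
\]
where we put $w'=0$ if it does not exist. Consider a limit line on a compact time interval. Cut the interval into at most three parts, at a maximum and a minimum of $s$. Suppose that $J$ contains the range of $s$ and exceeds it in length by $\eta$. Since geodesics in $X$ minimize, Lemma~\ref{lem:duality} gives $(a,w_i)\in\KK_J$, one for each part, with
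\begin{equation}\label{eqn:excess}
  \sum_i\int_{\text{part }i}(1-\varphi_{a,w_i})\,dt\le2\eta .
\end{equation}

\begin{proposition}\label{prp:isotropy}
The measure $\mu$ is absolutely continuous. For $\mu$-almost every $s$, all small intervals containing $s$ are regular at $s$. If $J$ is regular at $s$, then $(p,\dot s)$ is uniformly distributed on the unit sphere of the Euclidean norm $(H_s^J(p)+\dot s^2)^{1/2}$. Every $(a,w)\in\KK_J$ satisfies
\begin{equation}\label{eqn:HJ}
  H^J_s(a)+w'(s)^2\le1\qquad\text{for $\mu$-almost every }s\in J.
\end{equation}
\end{proposition}

\begin{proof}
In each $\KK_J$ choose a countable dense symmetric subset that contains the pair $(0,\operatorname{id})$ given by $h$. Let $C_s\subseteq L^2(\mm_s)$ be the closure of the set of the corresponding $\varphi_{a,w}$, for all $J\ni s$. Any finitely many of these lie in the span of $\dot s$ and the components of $\dot\zeta_I$, for small $I\ni s$. So $C_s$ spans a space of dimension $d\le n$. Letting $\eta\to0$ in \eqref{eqn:excess}, we see that for $\mu$-almost every $s$
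\begin{equation}\label{eqn:sup}
  \max_{\varphi\in C_s}\varphi=1\qquad\mm_s\text{-almost surely}.
\end{equation}

Call a probability measure on $\R^N$ \emph{isotropic} if it is a mixture of the laws of $Av$, where $v$ is uniform on $S^{n-1}$ and the rows of the matrix $A$ have length at most one. These measures form a compact convex set. For admissible $u_1,\dots,u_N$, the law of $(du_i(v))_i$ given the height is isotropic. The corresponding vector $(\varphi_i)$ arises from $(du_i(v))$ by averaging along the flow for a time $\eps R$, and letting $j\to\infty$ and then $\eps\to0$. The flow preserves the Liouville measure. So by Jensen's inequality, for $\mu$-almost every $s$ the law of $(\varphi_i)$ under $\mm_s$ is dominated in the convex order by an isotropic measure. By compactness this holds for all finite families in $C_s$.

Let $\varphi_i\in C_s$ and $\lambda_i$ be given by Lemma~\ref{lem:john}. By \eqref{eqn:sup} we have $\sum\lambda_i\varphi_i^2\ge1$ almost surely. By \eqref{eqn:iso} its mean is at most $d/n$. Hence $d=n$, and equality holds throughout. Two measures in convex order with the same second moment coincide. So the unit vector $(\sqrt{\lambda_i}\varphi_i)$ is distributed as a mixture of linear images of $S^{n-1}$. These linear maps must be isometries onto the $n$-dimensional subspace in which this vector lies. Thus it is uniformly distributed on the unit sphere of that subspace.

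We have identified the span of $C_s$ with the linear functions on $S^{n-1}$. By \eqref{eqn:sup}, the convex hull of $C_s$ is the unit ball for the norm $(n\int\varphi^2\,d\mm_s)^{1/2}$. Since $d=n$, the variable $\dot s$ and the components of $\dot\zeta_I$ form a basis of this space for small $I$. The variable $\dot s$ belongs to $C_s$, and every member of $C_s$ has $\dot s$-coefficient at most one. So $\dot s$ is a unit vector orthogonal to $\dot\zeta_I$.

This proves the statement on the distribution. It also proves \eqref{eqn:HJ} for the countable dense set, and \eqref{eqn:HJ} is preserved under uniform limits. Finally $\dot s\ne0$ almost surely, while a Lipschitz function has derivative zero almost everywhere on the preimage of a null set. So $\mu$ is absolutely continuous.
\end{proof}

\begin{proposition}\label{prp:lines}
Almost every limit line has the following properties.
\begin{enumerate}
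\item[(a)] The range of $s$ on any compact time interval lies in an interval $J$ that is regular at almost every point of this range. The momentum with respect to $J$ is constant on the time interval.
\item[(b)] Either $s$ is a homeomorphism of $\R$, or $s$ has exactly one turning point and tends to the same end of $\R$ as $t\to\pm\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $I\subseteq J$ is regular at $s$, and let $p$ be the momentum with respect to $I$. By \eqref{eqn:HJ} and $H^I_s(p)+\dot s^2=1$,
\begin{equation}\label{eqn:quadratic}
  2(1-\varphi_{a,w})\ge H^I_s(\iota_{IJ}a-p)+(w'(s)-\dot s)^2 .
\end{equation}
Fix a compact time interval, and let $J$ shrink to the range of $s$ in \eqref{eqn:excess}. Let $I$ be contained in the range. Then $\iota_{IJ}a$ converges to $p$ at almost all times at which $I$ is regular. The image of $\iota_{IJ}$ increases as $J$ shrinks, so it is eventually constant, and it then contains $p$. By Proposition~\ref{prp:isotropy}, $p$ almost surely avoids the countably many proper subspaces that occur as such images. So $\iota_{IJ}$ is invertible for small $J$, provided $I$ is regular on a set of times of positive measure.

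Fix one such pair $I,J$. If $I\subseteq J'\subseteq J$, then $\iota_{IJ}=\iota_{IJ'}\iota_{J'J}$, so $\iota_{J'J}$ is invertible. For any other such $I'$ we take $J'$ small and find that $\iota_{I'J}=\iota_{I'J'}\iota_{J'J}$ is invertible. So $J$ is regular almost everywhere on the range. The momentum with respect to $J$ is the limit of the vectors $\iota_{J'J}^{-1}a$, which do not depend on time. This proves (a).

By \eqref{eqn:excess} and \eqref{eqn:quadratic}, on each of the three parts $\dot s$ is almost everywhere a function of $s$. Since $\dot s\neq0$, the function $s$ is strictly monotone on each part. So the whole line turns at most twice. By Poincar\'e recurrence, $s$ has no finite limit as $t\to\pm\infty$. If the two limits are different, then the extrema on long time intervals are at the endpoints, and $s$ is monotone. This proves (b).
\end{proof}

\section{A sharp estimate for turning lines}

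\noindent This is the only place where we use that the exponent in \eqref{eqn:mu} is less than two.

\begin{proposition}\label{prp:noturn}
Almost no limit line has a turning point.
\end{proposition}

\begin{proof}
Suppose the contrary. By symmetry, we may assume that a set of lines of positive measure comes from $+\infty$, turns, and returns to $+\infty$. By Proposition~\ref{prp:lines} there is an interval $I=(s_1,s_2)$ whose closure is covered by a set of such lines of positive measure. Then every interval $[s_1,T]$ lies in an interval that is regular almost everywhere on $[s_1,T]$, with invertible transition to $I$. We therefore use the coordinates of $I$ throughout, and write $G_s$ and $H_s$.

The forms $H_s$ are bounded on $(s_1,\infty)$. Indeed, the momenta of the lines just mentioned span $\R^m$, and each satisfies $H_s(p)\le1$ for almost all $s>s_1$. By Proposition~\ref{prp:isotropy}, for each sign of $\dot s$ the distribution of $(s,p)$ under $\mm$ is
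\begin{equation}\label{eqn:density}
  \kappa(s)\,\frac{ds\,dp}{\sqrt{1-H_s(p)}}\quad\text{on }\{H_s(p)<1\},\qquad
  \mu'(s)=C_n\,\kappa(s)\vol\{H_s\le1\}.
\end{equation}
The flux of lines passing upward through the height $s$ is $\kappa(s)\,dp$ on $\{H_s<1\}$.

\emph{Step 1: a comparison inequality.} Consider a line with momentum $p$ that turns at its minimal height $s_0$. For $T>s_0$, let $\ell_T$ be the time it spends below $T$, and let $\Theta_T=\int G_sp\,dt$ be the increment of $\zeta$ during this time. Let $s_1\le b<T$. Apply Lemma~\ref{lem:duality} to the two points of height $TR$ on approximating geodesics, with the intermediate point $\tilde c(bR)$, and let $J$ shrink to $[b,T]$. By \eqref{eqn:HJ} we get a vector $a$ with $H_s(a)\le1$ almost everywhere on $(b,T)$ and
\begin{equation}\label{eqn:compare}
  \ell_T-a\cdot\Theta_T\le2\int_b^T\sqrt{1-H_s(a)}\,ds .
\end{equation}
The left side is $\int(1-a\cdot G_sp)\,dt$. At heights in $(b,T)$ we have, as in \eqref{eqn:quadratic},
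\begin{equation}\label{eqn:young}
  1-a\cdot G_sp\ge|\dot s|\sqrt{1-H_s(a)}+\tfrac12H_s(a-p).
\end{equation}
If $b>s_0$, we write $1-a\cdot G_sp=\dot s^2-(a-p)\cdot G_sp$ below $b$, and obtain
\begin{equation}\label{eqn:tip}
  \int_{s<b}\dot s^2\,dt+\int_b^TH_s(a-p)\,ds\le(a-p)\cdot\Theta_b .
\end{equation}

\emph{Step 2: $\kappa$ is constant on $(s_1,\infty)$.} Let $s_0>s_1$, fix $T$, and let $b\downarrow s_0$. Then \eqref{eqn:tip} gives $\int_{s<b}\dot s^2\,dt\le C|\Theta_b|^2\le C\ell_b^2$. So $|\dot s|$ is not bounded away from zero near the turning point. The same argument applies to lines that turn at a maximum. Since $H_s$ is bounded, lines with small momentum do not turn in $(s_1,\infty)$. Their flux is the same at all these heights. Hence $\kappa$ is a positive constant.

\emph{Step 3: a decaying direction.} Let $Q$ be the subspace of all $q\in\R^m$ with $\int_{s_1}^\infty H_s(q)\,ds<\infty$. Suppose that $Q=0$. Then the least eigenvalue of $\int_{s_2}^TG_s\,ds$ tends to infinity with $T$. For a turning line that covers $\bar I$, \eqref{eqn:tip} with $b=s_2$ and $T\to\infty$ gives $\int_{s<s_2}\dot s^2\,dt\le0$, which is absurd.

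So there is a unit vector $q\in Q$. Put $f(s)=H_s(q)^{-1/2}$, and let $g(s)^2$ be the maximum of $H_s$ on the unit sphere of $Q$. Both $1/f$ and $g$ belong to $L^2(s_1,\infty)$.

\emph{Step 4: the time spent below $T$.} Consider momenta $p=\lambda q+p'$ with $p'\perp q$, $|p'|\le\eps\le1$ and $\lambda\ge\lambda_0$. We fix $\lambda_0$ so large that $\int_IH_s(p)\,ds>|I|$ for all of these. A line with such a momentum cannot cross $I$. If it reaches a height above $s_2$, it therefore comes from $+\infty$ and turns at some $s_0>s_1$.

Let $T>\max(s_0,s_2)$. Use \eqref{eqn:compare} with $b=s_1$ and with $T'>T$ in place of $T$, and use \eqref{eqn:young} above the height $T$. This gives
\[
  \ell_T+\int_T^{T'}H_s(a-p)\,ds\le2(T-s_1)+a\cdot\Theta_T .
\]
Here $|a|\le C$, because $H_s(a)\le1$ on $I$. Letting $T'\to\infty$, we may assume $a\in p+Q=p'+Q$. Then $\sqrt{H_s(a)}\le C(\eps+g(s))$, and so
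\begin{equation}\label{eqn:time}
  \ell_T\le2(T-s_1)+C\int_{s<T}(\eps+g(s))\sqrt{H_s(p)}\,dt .
\end{equation}
The constant is independent of $T$, $\eps$ and the line.

\emph{Step 5: integration.} Fix a large $T$, outside a null set. Integrate \eqref{eqn:time} over the flux through the height $T$, with weight $\lambda^{-2}$. On the left keep only the time spent above $s_2$. By \eqref{eqn:density}, the total time spent at heights in $ds$ by lines with momentum in $dp$ is $2\kappa(1-H_s(p))^{-1/2}ds\,dp$. Divide by $2\kappa$ and by the volume of $\{|p'|\le\eps\}$, and let $\eps\to0$. The integrals over $\lambda$ are bounded uniformly in $s$ and in small $p'$, so we may pass to the limit. We obtain
\begin{multline*}
  \int_{s_2}^T\!\int_{\lambda_0}^{f(s)}\frac{d\lambda\,ds}{\lambda^2\sqrt{1-\lambda^2/f(s)^2}}
  \le(T-s_1)\Big(\frac1{\lambda_0}-\frac1{f(T)}\Big)_+\\
  +C\int_{s_1}^T\frac{g(s)}{f(s)}\int_{\lambda_0}^{f(s)}\frac{d\lambda\,ds}{\lambda\sqrt{1-\lambda^2/f(s)^2}},
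\end{multline*}
where the inner integrals are zero if $f(s)\le\lambda_0$. The inner integral on the left equals
\[
  \frac1{\lambda_0}\Big(1-\frac{\lambda_0^2}{f^2}\Big)_+^{1/2}\ge\frac1{\lambda_0}-\frac{\lambda_0}{f^2}.
\]
The one on the right is at most $C\log(2+f)$. Moreover $f^{-1}\log(2+f)\le(f^{-1}+T^{-1})\log(2+T)$. The terms $T/\lambda_0$ on the two sides cancel. Since $g$ and $1/f$ are square integrable, what remains is
\[
  T\min\Big(\frac1{\lambda_0},\frac1{f(T)}\Big)\le C\log T .
\]
Thus $f(T)\ge cT/\log T$ for almost all large $T$. The ellipsoid $\{H_T\le1\}$ contains a fixed ball and the point $f(T)q$. So \eqref{eqn:density} gives $\mu'(T)\ge cT/\log T$. This contradicts \eqref{eqn:mu}.
\end{proof}

\section{The cylinder: Flat collars}

\noindent By Propositions~\ref{prp:lines} and \ref{prp:noturn}, almost every limit line passes through all heights with constant momentum. So $J=(-4,4)$ is regular almost everywhere on $J$, and the ellipsoid $\{H^J_s\le1\}$ does not depend on $s$. Composing $A_J$ with a fixed linear map, we assume that it is the unit ball. Then, while $s\in J$, the curves $(\zeta_J,s)$ are straight lines in $\R^n$ of unit speed, with uniformly distributed direction. We draw two conclusions.

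First, fix a compact hypersurface that separates the ends of $M$. The unit vectors whose geodesics meet it within time $CR$ have measure $O(R)$. For large $C$ they also have measure at least $cV(R)$. Hence
\begin{equation}\label{eqn:linear}
  V(R)=O(R).
\end{equation}

Second, by \eqref{eqn:excess} and \eqref{eqn:quadratic}, for every unit vector $\xi\in\R^n$ there are admissible functions $u_\xi$ on $X_J$ whose limit in \eqref{eqn:chart} is $\langle\xi,(\zeta_J,s)\rangle$. For the last basis vector we take $u_{e_n}=h$. Let $W(v)\in\R^n$ be the increment of $(\zeta_J,h/R)$ along the geodesic of $v$ in time $\eps_jR$, divided by $\eps_j$. Let $\eps_j\to0$ slowly. Then, outside a set of vectors of measure $o(R)$ over $M_{(-2,2)}$, we have $|W|=1+o(1)$, and $W$ changes by $o(1)$ along the flow in time $\eps_jR$. The time average of $du_\xi$ is $\langle\xi,W\rangle+o(1)$, and its mean square is $1/n+o(1)$. By \eqref{eqn:iso} the mean square of $du_\xi$ itself is at most $1/n$. Therefore
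\begin{equation}\label{eqn:defect}
  \int_{T^1M_{(-1,1)}}\big(du_\xi(v)-\langle\xi,W(v)\rangle\big)^2=o(R).
\end{equation}

Put $F=(u_{e_1},\dots,u_{e_n})$. Then $F(\gamma x)=F(x)+L_j\gamma$ for a linear map $L_j\colon\R^m\to\R^m\times0$. Since $M_J$ contains every fixed loop for large $j$, the set $E_J$ lies between two fixed balls. So we may assume that $L_j$ converges to an isomorphism $L$.

\begin{proposition}\label{prp:collar}
There are heights $t_j^\pm\in\pm[R/3,2R/3]$ with the following properties. Along a subsequence, the pointed spaces $(X,\tilde c(t_j^\pm))$ converge in the Gromov--Hausdorff sense to Euclidean $\R^n$. The function $h-t_j^\pm$ converges to the last coordinate, and each $\gamma\in\Gamma$ converges to the translation by $L\gamma$. The sets $\{|h-t_j^\pm|\le2\}\subseteq M_J$ have bounded diameter.
\end{proposition}

\begin{proof}
Push the volume and the integrand of \eqref{eqn:defect} forward to $\R$ by $h$, and apply the Hardy--Littlewood maximal inequality. By \eqref{eqn:linear} we find $t_j=t_j^\pm$ such that, for all $\rho\le R/4$, the part $\{|h-t_j|<\rho\}$ of $M_J$ has volume at most $C\rho$, and the integral in \eqref{eqn:defect} over it is $o(1)\rho$. We arrange this for a countable dense set of $\xi$ that contains the basis. In the same way we arrange that the exceptional vectors for $W$ have measure $o(1)\rho$ there. The last assertion of the proposition now follows from Lemma~\ref{lem:tori} with a large constant $\rho$.

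We note another consequence of that lemma. If $V(x,\rho)\le\eps_0\rho^2$ for a constant $\rho$, then $S(x,C_0\rho)$ generates $\Gamma$. By \eqref{eqn:undist} it lies in a fixed finite set. So every fixed $\gamma$ has bounded displacement at $x$.

\emph{Step 1: the limit space.} The balls of a given radius about $\tilde c(t_j)$ have bounded volume. By \eqref{eqn:croke}, a subsequence of $(X,\tilde c(t_j),\vol)$ converges to a proper geodesic space $Y$ with a $\Gamma$-action and a measure $\nu$ satisfying
\begin{equation}\label{eqn:lower}
  \nu(B(y,r))\ge c_nr^n .
\end{equation}
Any two points of $Y$ lie on a minimizing line. After subtracting constants, $F$ and the $u_\xi$ converge to Lipschitz maps on $Y$, denoted by the same letters.

Call a line $\sigma$ in $Y$ an \emph{$\omega$-line}, for $\omega\in S^{n-1}$, if $(u_\xi\circ\sigma)'=\langle\xi,\omega\rangle$ for all $\xi$ in the countable set. In particular $(F\circ\sigma)'=\omega$. The Liouville measures converge to a shift-invariant measure on lines of this kind. Since $|dF(v)|\to1$ in measure, $dF$ is almost orthogonal at most points. So in the limit $\omega$ is uniformly distributed and independent of $\sigma(0)$. By disintegration and weak compactness, for \emph{every} $\omega$ there is a shift-invariant measure on $\omega$-lines under which $\sigma(0)$ has distribution $\nu$. In particular there is an $\omega$-line through every point.

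It follows that $F_*\nu$ is translation invariant. It is locally finite, by the choice of $t_j$ and because $L$ is an isomorphism. So it is $N$ times Lebesgue measure for some $N<\infty$. By \eqref{eqn:lower}, the fibers of $F$ have at most $N'$ points, for some $N'<\infty$.

The function $u_\xi-\langle\xi,F\rangle$ is constant on $\omega$-lines, and every point is joined to $F^{-1}(0)$ by such a line. So this function takes finitely many values, and it is constant because $Y$ is connected. Hence $F$ is $1$-Lipschitz.

Every $\rho$-ball in $Y/\Gamma$ has measure at most $C\rho$, since $F_*\nu$ is a multiple of Lebesgue measure. Apply Lemma~\ref{lem:tori} to approximating points. It shows that every $y\in Y$ is within a uniform distance of the orbit of the point of the same height on the limit of $\tilde c$. It also shows that the generators of $\Gamma$ have uniformly bounded displacement on $Y$. So the fibers of $F$ have diameter at most some $D$, and
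\begin{equation}\label{eqn:bounded}
  |F(y)-F(y')|\le d(y,y')\le|F(y)-F(y')|+D .
\end{equation}

\emph{Step 2: $F$ is an isometry.} Let $\sigma$ be any minimizing line in $Y$. By \eqref{eqn:bounded} there is a unit vector $\xi$ with $\langle\xi,F\sigma(t)-F\sigma(t')\rangle\ge t-t'-D$ for all $t'<t$. Let $b(y)=\lim_{t\to\infty}(t-d(y,\sigma(t)))$. By \eqref{eqn:bounded} the function $\psi=\langle\xi,F\rangle-b$ is bounded. We claim that it is constant.

Suppose that $\psi(y_1)<\psi(y_2)$, and put $x_T=F(y_2)+T\xi$. Along an $\omega$-line we have
\begin{equation}\label{eqn:mono}
  \psi'\ge\langle\xi,\omega\rangle-1 .
\end{equation}
So for $T\ge0$ the fiber over $x_T$ contains a point with $\psi\ge\psi(y_2)$. Every fiber $F^{-1}(x)$ contains a point at distance exactly $|x-F\sigma(t)|$ from $\sigma(t)$, while $d(y_1,\sigma(t))\ge|F(y_1)-F\sigma(t)|$. Letting $t\to\infty$, we see that every fiber contains a point with $\psi\le\psi(y_1)$. Join these two points over $x_T$ by a segment, and use \eqref{eqn:lower}. It follows that the distribution of $\psi$ under $\nu$ on $F^{-1}(B(x_T,D+1))$ gives each open subinterval of $(\psi(y_1),\psi(y_2))$ a mass that is bounded below independently of $T$.

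On the other hand, disintegrate $\nu$ over Lebesgue measure, and let $\pi_x$ be the distribution of $\psi$ on the fiber over $x$. It has mass $N$ and at most $N'$ atoms. For a nondecreasing $1$-Lipschitz function $\chi$ put $k(x)=\int\chi\,d\pi_x$. By \eqref{eqn:mono} and the invariant measures on $\omega$-lines,
\[
  k(x+z)\ge k(x)-N\big(|z|-\langle z,\xi\rangle\big)
\]
for every $z$ and almost every $x$. So $k$ is Lipschitz and bounded, and $k(x+T\xi)$ increases, as $T\to\infty$, to a limit that is independent of $x$. Hence $\pi_x$ converges, uniformly for $x\in B(x_T,D+1)$, to a single measure supported on at most $N'$ points. This contradicts the previous paragraph, and the claim is proved.

Thus $\langle\xi,F\rangle$ calibrates $\sigma$. Since any two points lie on a line, $F$ preserves distances. It is surjective, so $Y=\R^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

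\noindent Let $\Sol$ be the set of $1$-Lipschitz functions $u$ on $X$ that have a class and satisfy
\begin{equation}\label{eqn:solution}
  u(x)=\max_{d(x,y)=T}u(y)-T\qquad\text{for all }x\in X,\ T>0 .
\end{equation}
It is compact modulo constants.

\begin{lemma}\label{lem:calibrated}
Almost every geodesic $\sigma$ of $X$ is calibrated by a member of $\Sol$.
\end{lemma}

\begin{proof}
It suffices to find $p\in\R^m$ with
\begin{equation}\label{eqn:pmin}
  d(\sigma(t'),\gamma\sigma(t))\ge t-t'+p\cdot\gamma\qquad\text{for all }t,t'\in\R,\ \gamma\in\Gamma .
\end{equation}
For then $u(x)=\sup_{\gamma,t}\big(t+p\cdot\gamma-d(x,\gamma\sigma(t))\big)$ is finite, has class $p$ and calibrates $\sigma$. The expression is nondecreasing in $t$. So $u$ is a supremum of Busemann functions, taken with the sign that increases along their rays, and it satisfies \eqref{eqn:solution}.

Suppose that $\sigma$ is unbounded in $M$. Then it passes through the collars of Proposition~\ref{prp:collar} at times that tend to $+\infty$ or to $-\infty$. We treat the first case; the second is symmetric. Suitable translates of $\sigma$, centered at these times, subconverge to a straight line in $\R^n$, with direction $\xi$ say. Define $p$ by $p\cdot\gamma=\langle\xi,L\gamma\rangle$. In Euclidean space $|T\xi-L\gamma|-T\to-p\cdot\gamma$ as $T\to\infty$. So for every $\gamma$ and $\eps>0$ there are arbitrarily late times $a<b$ with
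\[
  d(\gamma\sigma(a),\sigma(b))\le b-a-p\cdot\gamma+\eps .
\]
Since $\sigma$ minimizes, for $a>\max(t,t')$ we get
\[
  b-t'\le d(\sigma(t'),\gamma\sigma(t))+(a-t)+(b-a)-p\cdot\gamma+\eps .
\]
This gives \eqref{eqn:pmin}.

For geodesics that are bounded in $M$ we use the standard argument for minimal measures, see \cite{MATHER}. These geodesics form a countable union of compact invariant sets, so it suffices to consider an ergodic measure on one of them. Let $\varrho\in\R^m$ be its rotation vector. Since geodesics minimize and $d(x,\gamma x)=\|\gamma\|+o(|\gamma|)$, we have $\|\varrho\|=1$. Choose $p$ of dual norm one with $p\cdot\varrho=1$, and fix $x_0\in X$. The function $u(x)=\inf_\gamma(d(x,\gamma x_0)+p\cdot\gamma)$ is $1$-Lipschitz and has class $p$. The nonnegative function $1-u(\sigma(1))+u(\sigma(0))$ has mean $1-p\cdot\varrho=0$. So $u$ calibrates almost every geodesic of this measure, and this implies \eqref{eqn:pmin}.
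\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Approximate $h$ on $M_J$, up to $o(1)$, by a smooth function with gradient at most $2$. By the coarea formula it has regular level sets $\Sigma_j^\pm$ of bounded area at heights in $[t_j^\pm,t_j^\pm+1]$. They bound compact domains $\Omega_j$ that exhaust $M$.

By Proposition~\ref{prp:collar} there are fundamental sets $D_j^\pm\subseteq\tilde\Sigma_j^\pm$ for $\Gamma$ within a bounded distance of $\tilde c(t_j^\pm)$. Choose $z_j^\pm\in D_j^\pm$. Along a subsequence, each $D_j^\pm$ converges into one horizontal hyperplane of $\R^n$. Let $F'$ consist of the first $m$ components of $F$, and put
\[
  \theta_j^\pm(\gamma x)=\gamma+L^{-1}\big(F'(x)-F'(z_j^\pm)\big)\qquad(x\in D_j^\pm,\ \gamma\in\Gamma).
\]

We claim that \eqref{eqn:affine} holds with $\eps_j\to0$. Let $u_j\in\Sol$ be any sequence, with classes $p_j$. A subsequence of $u_j-u_j(z_j^\pm)$ converges to a $1$-Lipschitz function $u$ on $\R^n$ that satisfies \eqref{eqn:solution}, and $u(x+L\gamma)=u(x)+p\cdot\gamma$ with $p=\lim p_j$. By \eqref{eqn:solution}, every point of $\R^n$ is the origin of a ray calibrated by $u$. The Busemann function of this ray is affine and supports $u$ from below at that point. So $u$ is convex. On a horizontal hyperplane, $u$ minus the linear function $p\cdot L^{-1}x$ is convex and periodic, hence constant. This proves the claim.

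By Lemma~\ref{lem:calibrated}, all assumptions of Proposition~\ref{prp:BI} are satisfied. Hence $M$ is flat.
\end{proof}

\end{document}
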